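\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{Tight Bounds for Multi-Level Aggregation\\ with Arbitrary Penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online Multi-Level Aggregation Problem (MLAP), requests appear over time at the nodes of a weighted rooted tree of depth $D$ and are served in batches. A batch pays for the subtree that joins it to the root, and each request pays a penalty that depends on its service time.

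Azar and Iluz recently allowed the penalties to be arbitrary Lipschitz functions. They gave a randomized $O(D\log n\log(nDW))$-competitive algorithm, where $n$ is the number of requests and $W$ is the normalized length of the longest service window. They also proved a lower bound of $4$ for deterministic algorithms, and asked to close the gap.

We show that the optimal competitive ratio is $\Theta(\log n\log(nW))$ on every tree, whenever $2\le W\le 2^{n^{c/(\log^* n)^2}}$ for an absolute constant $c>0$. The upper bound holds for all $W$, and the algorithm is \emph{deterministic} and runs in polynomial time. The lower bound holds for \emph{randomized} algorithms with unlimited computation, already for $D=1$. Here a window is measured against the cost of serving its request alone. With the narrower windows that Azar and Iluz use on deep trees, the depth contributes only an additive $O(D)$.

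When $W$ is unrestricted, we show that the optimal ratio is $\Theta(n^{1/3})$. This lower bound needs only penalty functions with two valleys, whereas one valley is known to allow a constant ratio for $D\le2$.
\end{abstract}

\section{Introduction}

The online \emph{Multi-Level Aggregation Problem} (MLAP) asks when to pay for a shared resource. Requests appear over time at the nodes of a weighted rooted tree. At any moment the algorithm may serve a batch of pending requests, paying the weight of the subtree that joins them to the root. Every request also pays a penalty, determined by the time of its service. The algorithm tries to minimize the sum of all payments.

Trees of depth $D=1$ give the \emph{TCP Acknowledgment Problem} (TCP-AP), and trees of depth $D=2$ give the \emph{Joint Replenishment Problem} (JRP). The classical assumption is that penalties only grow with time. For the JRP, a constant competitive ratio is still possible if each penalty has a single valley, meaning that it falls and then rises~\cite{MNR,AL,SSU}.

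Azar and Iluz~\cite{AI} dropped all monotonicity assumptions. Their algorithm is randomized and $O(D\log n\log(nDW))$-competitive, where $n$ is the number of requests and $W$ is the length of the longest service window after normalization. Their lower bound is $4$, and it applies to deterministic algorithms. They left the gap as an open problem, even for $D=1$.

One might expect a much better ratio. The algorithm of~\cite{AI} schedules each request when it arrives, but the model allows waiting. By the time we must decide whether to serve at time $t$, we know every request that this service could include. We show that this freedom makes randomization unnecessary, and that it saves neither of the two logarithmic factors.

\subsection{Our Results}

Penalty functions are normalized to be $1$-Lipschitz with minimum $0$. The \emph{service window} of a request spans the times at which its penalty is at most the cost of serving it alone. The parameter $W$ is the largest window length, in units of that cost. For $D=1$ this is the parameter of~\cite{AI}. Section~\ref{sec:prelim} compares the definitions on deeper trees. Throughout, $n\ge2$ and logarithms are in base $2$.

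\begin{itemize}
\item On every tree there is a deterministic polynomial-time algorithm that is $O(\log n\log(nW))$-competitive and knows neither $n$ nor $W$. If windows are measured as in~\cite{AI}, its ratio is $O(D+\log n\log(nW))$ (Theorem~\ref{thm:upper}).
\item Every randomized algorithm has ratio $\Omega(\log n\log(nW))$, even for $D=1$, whenever $2\le W\le 2^{n^{c/(\log^*n)^2}}$ (Theorem~\ref{thm:lower}). No complexity assumption is used. In particular, the optimal ratio is $\Theta(\log^2n)$ when $W\ge2$ is constant or polynomial in $n$.
\item For every $W$ there is a deterministic $O(n^{1/3})$-competitive algorithm, which does not run in polynomial time (Theorem~\ref{thm:cube}). Every randomized algorithm has ratio $\Omega(\min\{n^{1/3},\log W/\log\log W\})$, even for $D=1$ and penalties with two valleys (Theorem~\ref{thm:valleys}). Thus the optimal ratio is $\Theta(n^{1/3})$ once $\log W\ge n^{1/3}\log n$.
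\end{itemize}

\noindent\textbf{Remark.} In the remaining range, $n^{c/(\log^*n)^2}<\log W<n^{1/3}\log n$, we determine the ratio only up to a factor of $O(\log^2n)$.

\medskip
Our lower bound also applies to online set cover with $n$ arriving elements and $m$ sets. There it gives an unconditional $\Omega(\log n\log m)$ bound for randomized algorithms in a wide range of $m\ge n$ (Corollary~\ref{cor:sc}).

\subsection{Our Techniques}

The main algorithm has three steps:
\[
\text{MLAP}\;\Longrightarrow\;\text{finitely many candidate times}\;\Longrightarrow\;\text{fractional batches}\;\Longrightarrow\;\text{services}.
\]
\begin{enumerate}
\item \textbf{Discretization.} We adapt the time grid of~\cite{AI}. Our grids are nested and scale with the heaviest request seen so far. This avoids the reduction to $2$-decreasing trees, which costs a factor of $D$.
\item \textbf{Fractional solution.} Each request pays into counters on the edges of its path, in layers of doubling weight. This is a discrete form of the multiplicative updates of~\cite{AAABN06,BN}, with counters like those of~\cite{AT19}. The loss is the number of layers, $O(\log(nW))$.
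\item \textbf{Rounding.} A fractional batch is rounded only when its time comes. All its members are known by then, so an exponential potential in the style of~\cite{AAABN09} rounds it deterministically, with a loss of $O(\log n)$.
\end{enumerate}

The lower bound must defeat an algorithm that postpones its decisions. We offer bundles of requests that can be served either now or at the very end. Most bundles agree with a hidden cheap solution, and the algorithm cannot tell which ones do not. Postponing the wrong bundles forces an expensive final cover. Three ideas make this tight.
\begin{enumerate}
\item Serving a bundle now means solving a smaller hard instance, so it costs the algorithm much more than it costs the optimum. Recursion of a related kind appears in the lower bounds for set cover with delay~\cite{ACKT,Tou}.
\item The hidden solution is written on a hypercube, as in the two-query decoding of the Hadamard code. Each symbol of a label can then be used $\Theta(\log n)$ times.
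\item Hidden words are revealed one digit at a time. Every wrongly postponed bundle forces a new branching in a trie, so constantly many hidden bits suffice to force one more service.
\end{enumerate}
We combine these with two known tools: the random descent in a tree of choices used by Feige and Korman~\cite{Kor}, and partition systems in the style of~\cite{LY,Fei}.

\subsection{Related Works}

\paragraph{The Joint Replenishment Problem (JRP).}
With monotone delays, the TCP-AP has deterministic ratio $2$~\cite{DGS} and a randomized algorithm of ratio $e/(e-1)$~\cite{KKR}. The JRP has a $3$-competitive algorithm~\cite{BKLMS}. Moseley, Niaparast and Ravi~\cite{MNR} introduced single-valley penalties that share one shape, and request-dependent shapes were handled in~\cite{AL,SSU}. All of these ratios are constant. Shmoys, Suriyanarayana and Umboh~\cite{SSU} also showed that arbitrary penalties make the offline problem as hard as set cover.

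\paragraph{The Multi-Level Aggregation Problem (MLAP).}
Bienkowski et al.~\cite{BBB} defined the problem and gave an $O(D^42^D)$-competitive algorithm. The ratio was improved to $O(D)$ for deadlines~\cite{BFNT}, and for delays to $O(D^2)$~\cite{AT19} and very recently to $2D$~\cite{ACKPZ}. Azar and Touitou~\cite{AT20} obtained a ratio logarithmic in the size of the tree. These results need monotone penalties. To our knowledge, \cite{AI} is the only earlier online result for arbitrary penalties.

\paragraph{Online Set Cover.}
Alon et al.~\cite{AAABN09} gave a deterministic $O(\log n\log m)$-competitive algorithm for a known set system, and a deterministic lower bound that is tight up to doubly logarithmic factors. For randomized polynomial-time algorithms, $\Omega(\log n\log m)$ holds under a complexity assumption~\cite{Kor}. Unconditional randomized bounds beyond $\Omega(\log m)$ were found recently by Doron-Arad and Naor~\cite{DN} and by Levin~\cite{Lev}. Levin's bound is $\Omega(\log n\log m/(\log\log n+\log\log m))$ for $\log^2n\le m\le2^n$. These bounds concern algorithms that cover each element on arrival, so they do not directly apply to the MLAP. When waiting is allowed and delays are monotone, the known lower bounds for set cover are nearly logarithmic~\cite{ACKT,Tou}.

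\subsection{Paper Organization}
Section~\ref{sec:prelim} defines the MLAP and an auxiliary hitting problem. Section~\ref{sec:disc} discretizes time. Section~\ref{sec:alg} gives the main algorithm, and Section~\ref{sec:cube} gives the algorithm for long windows. Section~\ref{sec:lb} proves both lower bounds. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{The MLAP with arbitrary penalty functions}

We are given a rooted tree with positive edge weights $c(e)$. A request $\rho$ has a non-root node $v_\rho$, an arrival time $a_\rho\ge0$, and a penalty function $c_\rho:[a_\rho,\infty)\to\mathbb{R}_{\ge0}$. All three are revealed at time $a_\rho$. Let $P_\rho$ be the set of edges between $v_\rho$ and the root, and let $d_\rho=c(P_\rho)$.

\paragraph{Feasible Solution.}
A \emph{service} is a pair $(t,Q)$, where $Q$ is a set of requests that have arrived by time $t$. Its cost is
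\[
f_t(Q)=c\Big(\bigcup_{\rho\in Q}P_\rho\Big)+\sum_{\rho\in Q}c_\rho(t).
\]
Note that $f_t$ is monotone in $Q$. A solution is a collection of services that partitions the requests. An online algorithm chooses its services at time $t$ after seeing the arrivals up to and including $t$.

\paragraph{The Goal.}
We minimize the total cost of the services, and $\OPT$ denotes the offline optimum. Our upper bounds hold against every feasible solution, so it does not matter whether the optimum is attained. Randomized algorithms face an oblivious adversary.

\paragraph{Service Windows.}
As in~\cite{AI}, we shift each penalty function to have minimum $0$, and we scale time so that all of them are $1$-Lipschitz. Each request has a \emph{level} $b_\rho\in(0,d_\rho]$, known on arrival. Its window $I_\rho$ is the smallest interval containing $\{t:c_\rho(t)\le b_\rho\}$, and we assume that it is bounded. We set
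\[
W=\max_\rho\frac{|I_\rho|}{b_\rho},\qquad \kappa=\max_\rho\frac{d_\rho}{b_\rho}.
\]
The penalty climbs from $0$ to $b_\rho$ inside the window, so $W\ge1$. \emph{Unless stated otherwise, $b_\rho=d_\rho$ and hence $\kappa=1$.}

Other levels serve only for the comparison with~\cite{AI}. There, the input is first reduced to trees in which weights at least halve along each downward step, and the root edge of each such tree is scaled to $1$. This amounts to taking $b_\rho$ to be the weight of that root edge. In this reduction every edge of $P_\rho$ weighs less than $2b_\rho$, so $\kappa\le2D$. If the input tree already has halving weights, then $\kappa\le2$. Remark~\ref{rem:level} shows that the root edge of the \emph{input} tree cannot serve as the level in general.

\subsection{The Slot Hitting Problem (SHP)}

An instance of the SHP consists of slots $1,\dots,m$ and a list of requests, each a nonempty set of slots. For $i=1,\dots,m$ in order, the requests whose first slot is $i$ are revealed, and the algorithm then decides irrevocably whether to \emph{pick} slot $i$. A request is \emph{hit} if one of its slots is picked. The goal is to hit all requests with few picks.

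\begin{definition}
A distribution over SHP instances is \emph{$(n,m,B,Z)$-hard} if the following hold.
\begin{enumerate}
\item Every instance has at most $n$ requests and at most $m$ slots, and some $B$ or fewer slots hit all its requests.
\item With probability at least $1/2$, any given deterministic online algorithm either fails to hit some request or picks at least $Z$ slots.
\end{enumerate}
\end{definition}

A single request on a single slot is $(1,1,1,1)$-hard.

\section{Reduction to discrete penalty functions}\label{sec:disc}

Let $R$ be a sequence of at most $N$ requests, where $N\ge2$ is known, and put $\varepsilon=|R|/N^2\le1/N$. When $\rho$ arrives, let $\alpha_\rho$ be the largest $d_{\rho'}$ among the requests of $R$ seen so far, including $\rho$. Let $\delta_\rho$ be the largest integer power of $2$ that is at most $\alpha_\rho/N^2$. The \emph{candidate times} of $\rho$ are
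\[
T_\rho=\{t\in\delta_\rho\Z:\ t\ge a_\rho,\ c_\rho(t)\le b_\rho\}.
\]
A solution is \emph{discrete} if it serves each request at one of its candidate times.

\begin{theorem}[Discretization]\label{thm:disc}
Every request has $|T_\rho|\le2N^2W+1$. Suppose that $R$ has a solution of cost $C$, of which $\Pi$ is penalty. Then there is a set $F\subseteq R$ such that $R\setminus F$ has a discrete solution of cost at most $2C$, and
\[
\sum_{\rho\in F}d_\rho\le\kappa(\Pi+\varepsilon C).
\]
\end{theorem}

\begin{proof}
The first statement follows from $\delta_\rho>b_\rho/(2N^2)$ and $|I_\rho|\le Wb_\rho$.

For a service $(t,Q)$ of the given solution, let $\delta=\max_{\rho\in Q}\delta_\rho$. Move the service to the first multiple $t'\ge t$ of $\delta$. The spacings are powers of $2$, so $t'\in\delta_\rho\Z$ for all $\rho\in Q$. Since $C\ge\max_{\rho\in R} d_\rho$, we have $\delta\le C/N^2$, and therefore
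\[
c_\rho(t')\le c_\rho(t)+C/N^2.
\]
The total cost grows by at most $\varepsilon C\le C$.

If $c_\rho(t')\le b_\rho$, then $t'\in T_\rho$. Otherwise we remove $\rho$ from the service and put it in $F$. In that case $d_\rho\le\kappa b_\rho<\kappa(c_\rho(t)+C/N^2)$. Summing over $F$ finishes the proof.
\end{proof}

\section{Algorithm for the online MLAP}\label{sec:alg}

\begin{theorem}\label{thm:upper}
There is a deterministic $O(\kappa+\log n\log(nW))$-competitive algorithm for the MLAP with arbitrary penalty functions on any tree. It does not need to know $n$, $W$ or $\kappa$.
\end{theorem}

The running time is polynomial in $n$, $W$ and the size of the tree, given access to the window, the values and one zero of each penalty function. We first handle a sequence $R$ of at most $N$ requests with $N$ known. We write $\Gamma=\ln(2N)$.

\subsection{Fractional Solution}

For each time $t$ and each integer $k\ge0$ there is a \emph{layer} $(t,k)$ of weight $2^{-k}$. A layer has a shared counter of capacity $c(e)$ for each edge $e$, and a private counter of capacity $c_\rho(t)$ for each request $\rho$. All counters start at zero.

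Request $\rho$ uses the layers $(t,k)$ with $t\in T_\rho$ and $0\le k\le k_\rho$, where $k_\rho=\lceil\log\max\{1,|T_\rho|\}\rceil$. In each of them it \emph{needs} its private counter and the counters of the edges in $P_\rho$. It has \emph{completed} $(t,k)$ if all the counters it needs in $(t,k),(t,k+1),\dots,(t,k_\rho)$ are full. Let $H_\rho$ be the total weight of the layers it has completed.

\paragraph{Algorithm 1: Payment step, on the arrival of $\rho$.}
\begin{enumerate}
\item Start with $y_\rho=0$. While $H_\rho<1$ and $y_\rho<d_\rho/\Gamma$, raise $y_\rho$ at unit rate. At the same time, for every $t\in T_\rho$, take the largest $k\le k_\rho$ such that $(t,k)$ is not completed, and pay at unit rate into a non-full counter that $\rho$ needs in $(t,k)$.
\item If $H_\rho\ge1$, call $\rho$ \emph{regular}. Add it to the set $R_{t,k}$ for every layer $(t,k)$ that it has completed.
\item Otherwise, call $\rho$ \emph{isolated}. Schedule it alone at a zero of $c_\rho$, at cost $d_\rho=\Gamma y_\rho$.
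\end{enumerate}

The index $k$ in step~1 exists, because completing $(t,0)$ would give $H_\rho\ge1$. The process changes only when a counter fills or $y_\rho$ reaches its cap, so it has polynomially many events.

\begin{lemma}\label{lem:primal}
$\sum_{t,k}2^{-k}f_t(R_{t,k})\le2\sum_{\rho\in R}y_\rho$.
\end{lemma}

\begin{proof}
All counters needed by the members of $R_{t,k}$ in layer $(t,k)$ are full. Hence $f_t(R_{t,k})$ is at most the total amount paid into that layer.

Weight each payment by the weight of its layer. While $\rho$ pays into $(t,k)$, it has completed exactly the layers $k+1,\dots,k_\rho$ of time $t$, and
\[
2^{-k}=2^{-k_\rho}+\sum_{k'=k+1}^{k_\rho}2^{-k'}.
\]
Summing over $t\in T_\rho$, its weighted payments grow at rate $|T_\rho|2^{-k_\rho}+H_\rho\le2$. So they total at most $2y_\rho$.
\end{proof}

Let $K=1+\max_\rho k_\rho$. By Theorem~\ref{thm:disc}, $K=O(\log(NW))$.

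\begin{lemma}\label{lem:dual}
If $R$ has a solution of cost $C$, of which $\Pi$ is penalty, then
\[
\sum_{\rho\in R}y_\rho\le2KC+\frac{\kappa}{\Gamma}(\Pi+\varepsilon C).
\]
\end{lemma}

\begin{proof}
Take the set $F$ and the discrete solution from Theorem~\ref{thm:disc}, and let $(t,Q)$ be one of its services. Every $\rho\in Q$ has $t\in T_\rho$, so it paid exactly $y_\rho$ into counters of time $t$. These counters lie in $K$ layers. In each layer, the counters needed by members of $Q$ have total capacity at most $f_t(Q)$. Thus $\sum_{\rho\in Q}y_\rho\le Kf_t(Q)$, and the requests outside $F$ contribute at most $2KC$. For $\rho\in F$ we use $y_\rho\le d_\rho/\Gamma$.
\end{proof}

\subsection{Deterministic Solution}

A request joins $R_{t,k}$ only if $t\ge a_\rho$. Hence $R_{t,k}$ is final once the arrivals at time $t$ have been handled. Every regular request receives a potential $\phi_\rho=d_\rho/N$ on arrival, and keeps a potential until it is served.

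\paragraph{Algorithm 2: Rounding step, at time $t$.}
Process the nonempty sets $R_{t,k}$ one at a time. Let $Q$ be the set of members of $R_{t,k}$ that are still pending.
\begin{enumerate}
\item Multiply $\phi_\rho$ by $\exp(\Gamma2^{-k})$ for each $\rho\in Q$.
\item If $\sum_{\rho\in Q}\phi_\rho\ge f_t(Q)$, serve $Q$.
\item Otherwise, serve alone every $\rho\in Q$ with $\phi_\rho\ge2d_\rho$.
\end{enumerate}

\begin{lemma}\label{lem:round}
Every regular request is served, and the total cost of Algorithm~2 is at most
\[
\max_{\rho\in R}d_\rho+\Gamma\sum_{t,k}2^{-k}f_t(R_{t,k}).
\]
\end{lemma}

\begin{proof}
The layers of the sets containing a regular request $\rho$ have total weight at least $1$. If $\rho$ is still pending when its last set is processed, step~1 raises its potential to at least $e^\Gamma d_\rho/N=2d_\rho$. Then step~2 or step~3 serves it.

We track the cost paid so far plus the total potential of pending requests. Arrivals add at most $\max_\rho d_\rho$ to this sum. Consider one set $R_{t,k}$. Put $x=\Gamma2^{-k}$ and $f=f_t(Q)$, and let $\Phi$ be the total potential of $Q$ after step~1.

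If $\Phi\ge f$, the sum changes by $f-e^{-x}\Phi\le(1-e^{-x})f\le xf$. If $\Phi<f$, step~1 raises it by $(1-e^{-x})\Phi\le xf$. Step~3 does not raise it, since serving $\rho$ alone costs at most $d_\rho+b_\rho\le\phi_\rho$. Finally, $f\le f_t(R_{t,k})$.
\end{proof}

The isolated requests cost at most $\Gamma\sum_\rho y_\rho$. Together with the three lemmas, this bounds the total cost on $R$ by
\begin{equation}\label{eq:run}
C+3\Gamma\sum_{\rho\in R}y_\rho\ \le\ (1+6\Gamma K)\,C+3\kappa(\Pi+\varepsilon C).
\end{equation}

\subsection{Removing the bound on the number of requests}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Split the input into consecutive blocks of sizes $N_i=2^{2^i}$ for $i=0,1,\dots$, where the last block may be incomplete. Run a separate copy of the algorithm on each block. Every block that is started has $N_i\le n^2$, so $\sum_i\log N_i=O(\log n)$, and $K=O(\log(nW))$ in every copy.

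Restrict an optimal solution to each block. Each restriction costs at most $\OPT$. Their penalties add up to at most $\OPT$, and $\sum_i1/N_i<1$. Summing \eqref{eq:run} over the blocks gives $O(\log n\log(nW))\cdot\OPT+6\kappa\cdot\OPT$.
\end{proof}

\begin{remark}
The Lipschitz constant need not be known in advance either. Suppose each request reveals its own constant. Let $\Lambda$ and $\omega$ be the current maxima of this constant and of $|I_\rho|/b_\rho$, so that $W=\Lambda\omega$. Inside a block, start a copy with the estimate $\hat\Lambda=NW\Lambda$, and start a new copy whenever $\Lambda$ exceeds the estimate. The value $NW$ at least squares from one start to the next. The window of a copy, normalized by $\hat\Lambda$, is at most $NW^2$ for the value of $W$ at its last request. So the values of $K$ in a block add up to $O(\log(NW))$. The terms $\Pi$ and $\varepsilon$ in \eqref{eq:run} are additive over the copies, and the bound is unchanged.
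\end{remark}

\section{Algorithm for long windows}\label{sec:cube}

\begin{theorem}\label{thm:cube}
There is a deterministic $O(n^{1/3})$-competitive algorithm for the MLAP with arbitrary penalty functions, on any tree and for any finite $W$.
\end{theorem}

We use the candidate times of Section~\ref{sec:disc} with $b_\rho=d_\rho$, and we add one zero of $c_\rho$ to each $T_\rho$. Serving the requests of $F$ alone in Theorem~\ref{thm:disc} shows that the best discrete solution costs at most $4\OPT$.

\begin{lemma}\label{lem:cube}
Suppose we know that at most $N$ requests arrive and that they have a discrete solution $\mathcal S$ of cost at most $A$. Then they can be served online at cost at most $5N^{1/3}A$.
\end{lemma}

\begin{proof}
Let $k=N^{1/3}$. Call $\rho$ \emph{light} if $d_\rho\le A/k$, and \emph{heavy} otherwise. We handle the two kinds separately.

\paragraph{Light requests.}
At time $t$, consider the pending light requests with $t\in T_\rho$. As long as some nonempty set $Q$ of them satisfies $kf_t(Q)\le\sum_{\rho\in Q}d_\rho$, serve $Q$. Then serve alone every pending light request whose last candidate time is $t$.

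Services of the first type cost at most $N(A/k)/k=kA$ in total. For the second type, fix a service $(t,Q^*)$ of $\mathcal S$, and let $Q$ be the set of its requests that we serve in this way. All of them were still pending when the loop at time $t$ ended. Hence $\sum_{\rho\in Q}d_\rho\le kf_t(Q)\le kf_t(Q^*)$. Each of them costs us at most $2d_\rho$, so the second type costs at most $2kA$ in total.

\paragraph{Heavy requests.}
Call a set \emph{affordable from $t$} if it has a discrete solution of cost at most $A$ that uses only times $\ge t$. Define \emph{affordable after $t$} in the same way, with times $>t$. We keep a batch $Q$ that is affordable from the current time. To \emph{close} the batch is to commit to such a solution and to empty $Q$.
\begin{enumerate}
\item When a heavy request $\rho$ arrives at time $t$, add it to $Q$ if $Q\cup\{\rho\}$ is affordable from $t$. Otherwise close $Q$, and schedule $\rho$ alone at a zero of $c_\rho$.
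\item After the arrivals at time $t$, close $Q$ if it is not affordable after $t$.
\end{enumerate}
There are finitely many candidate times, so the invariant is maintained and every batch is eventually closed. Each closing costs at most $2A$.

Let $s$ be the first arrival time in a batch that is closed at time $t$. The restriction of $\mathcal S$ to any set of requests costs at most $A$. So $\mathcal S$ serves a heavy request during $[s,t)$ if rule~1 closed the batch, and during $[s,t]$ if rule~2 did. These intervals are disjoint for different batches. A service that includes a heavy request costs more than $A/k$, so there are at most $k$ closings. The heavy requests therefore cost at most $2kA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Split the input into blocks of sizes $N=2,4,8,\dots$. Inside a block, let $A$ be the discrete optimum of its requests so far, rounded up to a power of $2$. Whenever an arrival changes $A$, start a new copy of the algorithm of Lemma~\ref{lem:cube} with that request. Older copies finish their own requests. The values of $A$ in a block add up to at most $16\OPT$, and the values of $N^{1/3}$ add up to $O(n^{1/3})$.
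\end{proof}

\section{Lower Bound}\label{sec:lb}

Both lower bounds use a single edge of weight $1$. They extend to every tree by scaling and placing all requests at one child of the root. They hold even if $n$ and $W$ are known.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ with the following property. Let $n$ be large enough and let $2\le W\le2^{n^{c/(\log^*n)^2}}$. On TCP-AP instances with at most $n$ requests and window at most $W$, every randomized algorithm has competitive ratio $\Omega(\log n\log(nW))$.
\end{theorem}

\begin{theorem}\label{thm:valleys}
Let $W\ge4$. On TCP-AP instances with at most $n$ requests and window at most $W$, every randomized algorithm has competitive ratio
\[
\Omega\big(\min\{n^{1/3},\ \log W/\log\log W\}\big).
\]
This holds even if each penalty function has only two valleys.
\end{theorem}

\subsection{Reduction from the SHP to the TCP-AP}

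\begin{lemma}\label{lem:embed}
Let $\mu\ge1$ be an integer. An SHP instance with $n_0$ requests and $m$ slots can be mapped online to a TCP-AP instance with $\mu n_0$ requests and window at most $1+2m/\mu$, such that:
\begin{enumerate}
\item the optimum of the TCP-AP instance is at most that of the SHP instance;
\item every online TCP-AP algorithm yields an online SHP algorithm that hits all requests and costs no more;
\item a request made of $r$ maximal runs of consecutive slots yields penalty functions with $r$ valleys.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent slot $i$ by the cell $[2(i-1)/\mu,\,2i/\mu)$. For a request $S$, let $\hat S$ contain one closed interval for each maximal run of $S$, from the midpoint of the run's first cell to the midpoint of its last cell. At the start of the first cell of $S$, release $\mu$ requests with penalty $\operatorname{dist}(t,\hat S)$. This function is $1$-Lipschitz, and its window lies in $[0,1+2m/\mu]$. Property~3 is clear. Serving at the midpoints of the cells of a hitting set gives property~1.

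For property~2, simulate the TCP-AP algorithm cell by cell. Pick slot $i$ if the algorithm performs a service in cell $i$. Also pick it if it is the last slot of a request $S$ that would otherwise not be hit. Charge a pick of the first kind to the service. For a pick of the second kind, no service occurs in any cell of $S$. So each of the $\mu$ copies of $S$ pays a penalty of at least $1/\mu$, and we charge the pick to these penalties.
\end{proof}

\subsection{Penalty functions with two valleys}

This simpler construction shows why postponing does not help. For a string $x$, we write $x_{<i}$ for its first $i-1$ symbols.

\begin{proof}[Proof of Theorem~\ref{thm:valleys}]
Fix an integer $k\ge2$. The \emph{early} slots are the pairs $(i,g)\in[k]^2$, in lexicographic order. They are followed by one unused slot and then by $k$ \emph{lanes}. Each lane has one \emph{late} slot for every string $\tau\in[k+1]^k$, in lexicographic order.

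Draw $\tau^*\in[k]^k$ uniformly. For each $i\in[k]$, each $g\le\tau^*_i$ and each lane, create one request. It consists of the early slot $(i,g)$ and the slots $\tau$ of that lane with $\tau_{<i}=\tau^*_{<i}$ and $\tau_i>g$. There are at most $k^3$ requests, each made of two runs. The early slots $(i,\tau^*_i)$, together with the slot $\tau^*$ of every lane, hit all of them. So the optimum is at most $2k$.

Fix a deterministic algorithm that hits all requests, and condition on $\tau^*_{<i}$. At a slot $(i,g)$ with $g\le\tau_i^*$, the algorithm knows nothing about $\tau_i^*$ beyond $\tau_i^*\ge g$. Hence there is a set $J\subseteq[k]$, depending only on $\tau^*_{<i}$, such that it picks such a slot exactly when $g\in J$.

If $\tau^*_i\notin J$, the algorithm must pick, in each lane, a slot whose string first differs from $\tau^*$ at position $i$. These late slots are distinct for different $i$. We charge them, and the picked slots $(i,g)$, to the index $i$. If $|J|\le k/2$, the expected late charge is at least $k/2$. Otherwise the expected early charge is at least
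\[
\sum_{g\in J}\frac{k-g+1}{k}\ge\frac{|J|^2}{2k}\ge\frac k8 .
\]
So the expected cost is at least $k^2/8$. By averaging, every randomized algorithm has ratio at least $k/16$.

Lemma~\ref{lem:embed} with $\mu=1$ gives two valleys and window $2^{O(k\log k)}$. Take the largest $k$ allowed by $n$ and $W$. If no $k\ge2$ is allowed, the claimed bound is a constant and holds trivially.
\end{proof}

\begin{remark}\label{rem:level}
The level of a window must scale with the request. Multiply time and costs in the last construction by $2n$, and replace the edge by a path with weights $1$ and $2n-1$, the first edge being at the root. Replace each penalty $c_\rho(t)$ by $\max\{c_\rho(t),\min\{2,t-t_0\}\}$, where $t_0$ is its first zero. No cost decreases, and the optimum grows by at most the cost of one service. The ratio is still $\Omega(n^{1/3})$, although $D=2$ and every window at level $1$ has length at most $2$.
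\end{remark}

\subsection{Amplifying a hard distribution}

The next lemma multiplies the hardness ratio $Z/B$ by $q/12$, up to a cap. For constant $q$, this cap is of order $\log n\log m$.

\begin{lemma}[Amplification]\label{lem:amp}
Let $q\ge2$, $\ell\ge1$, $L\ge32$ and $B\ge1$ be integers, and let $\mathcal D$ be $(n,m,B,Z)$-hard. Then there is an $(n',m',B',Z')$-hard distribution, with $B'$ an integer, such that
\[
\frac{Z'}{B'}=\min\Big\{\frac q{12}\cdot\frac ZB,\ \frac{L\ell}{24}\Big\}.
\]
Moreover, $B'\le GB$, $n'\le GBn$ and $m'\le G\,(m+Bq^{2L})$, where $G=(Lq^\ell)^{O(1)}$.
\end{lemma}

We describe the construction, prove two claims about it, and then prove the lemma. Put $r=2^\ell$ and $h=rqL\ell B$.

\paragraph{Late slots.}
Take $qL\ell B$ disjoint copies of the cube $\{0,1\}^\ell$. They have $h$ vertices in total, and we write $u_\nu$ for the $\nu$-th coordinate of a vertex $u$. For each direction $\nu\in[\ell]$, the cube edges in that direction form a perfect matching $\mathcal M_\nu$. We write its pairs as $(u,v)$ with $u_\nu=0$ and $v_\nu=1$.

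A \emph{word} is an element of $\Z_q^\ell$. A late slot is a triple $(u,\tau,x)$, where $u$ is a vertex, $\tau\in\Z_q^L$, and $x=(x_1,\dots,x_{\lceil L/\ell\rceil})$ is a tuple of words.

\paragraph{Hidden values.}
There are $L$ \emph{stages}, each with $\ell$ \emph{steps}. Stage $i$ uses the word index $p(i)=\lceil i/\ell\rceil$ and the direction $\nu(i)=i-(p(i)-1)\ell$. Distinct stages have distinct pairs $(p(i),\nu(i))$. Draw $\tau^*\in\Z_q^L$ and words $s_1,\dots,s_L$, all uniformly and independently. We write $s_{i,j}$ for the $j$-th digit of $s_i$.

\paragraph{Colorings.}
For each $j\in[\ell]$, fix a family $\mathcal X_j$ of maps $\chi:\Z_q^{j-1}\to\Z_q\cup\{\mathsf L,\mathsf R\}$ with the following property: every assignment of colors to at most $\ell$ strings agrees with some $\chi\in\mathcal X_j$. There are at most $(q^\ell(q+2))^\ell$ such assignments, and a random map agrees with a given one with probability at least $(q+2)^{-\ell}$. By a union bound, we can take $|\mathcal X_j|=q^{O(\ell)}$.

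\paragraph{Bundles.}
For each stage $i$, step $j$ and pair $(g,g')\in\Z_q^2$, we define a \emph{bundle} of \emph{tests}. Call $\tau$ \emph{admissible} for this bundle if $\tau_{<i}=\tau^*_{<i}$ and $\tau_i\ne g$. The bundle has one test for each $(u,v)\in\mathcal M_{\nu(i)}$ and each $\chi\in\mathcal X_j$. The test is the set of the following late slots:
\begin{itemize}
\item all $(u,\tau,x)$ with $\tau$ admissible such that $\xi=x_{p(i)}$ satisfies $\chi(\xi_{<j})\notin\{\mathsf L,\ \xi_j\}$;
\item all $(v,\tau,x)$ with $\tau$ admissible such that $\eta=x_{p(i)}$ satisfies $\chi\big(\eta_{<j}-(s_i)_{<j}\big)\notin\{\mathsf R,\ \eta_j-g'\}$.
\end{itemize}
The bundle depends on the hidden values only through $\tau^*_{<i}$ and $(s_i)_{<j}$. Informally, it asserts that $\tau_i^*\ne g$ and $s_{i,j}\ne g'$. We call it \emph{true} if both assertions hold, and \emph{critical} if both fail. Each step has exactly one critical bundle, and $2q-1$ bundles that are not true.

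\begin{claim}\label{cl:complete}
Some $h$ late slots hit all tests of all true bundles.
\end{claim}

\begin{proof}
At each vertex $u$ take the slot $(u,\tau^*,x^u)$, where
\[
x^u_p=\sum_{i:\,p(i)=p}u_{\nu(i)}\,s_i .
\]
Consider the test for $(u,v)$ and $\chi$ in a true bundle of step $(i,j)$. The string $\tau^*$ is admissible. The words $\xi=x^u_{p(i)}$ and $\eta=x^v_{p(i)}$ satisfy $\eta=\xi+s_i$, so both conditions evaluate $\chi$ at $\xi_{<j}$. The two sets of forbidden colors are $\{\mathsf L,\xi_j\}$ and $\{\mathsf R,\xi_j+s_{i,j}-g'\}$. They are disjoint because $g'\ne s_{i,j}$. So one of the two slots belongs to the test.
\end{proof}

Say that a late slot has \emph{type} $i$ if its string $\tau$ first differs from $\tau^*$ at position $i$.

\begin{claim}\label{cl:sound}
Fix a stage $i$ and a set of steps $J\subseteq[\ell]$. If a set of late slots hits all tests of the critical bundles of these steps, then it contains at least $|J|\,h/2$ slots of type $i$.
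\end{claim}

\begin{proof}
The tests in question contain only slots of type $i$. Fix $(u,v)\in\mathcal M_{\nu(i)}$. Let $U$ be the set of words $x_{p(i)}$ over the given slots of type $i$ at $u$. Let $V$ be the set of words $x_{p(i)}-s_i$ over the given slots of type $i$ at $v$. The matching has $h/2$ disjoint pairs, so it suffices to show that $|U|+|V|\ge|J|$. We may assume that $|U|+|V|\le\ell$.

Let $j\in J$. The critical bundle has $g'=s_{i,j}$. Hence its test for $(u,v)$ and $\chi$ is hit exactly when
\[
\chi(\xi_{<j})\notin\{\mathsf L,\xi_j\}\text{ for some }\xi\in U,\quad\text{or}\quad
\chi(\zeta_{<j})\notin\{\mathsf R,\zeta_j\}\text{ for some }\zeta\in V .
\]
Suppose that no $\xi\in U$ and $\zeta\in V$ first differ at position $j$. We color the prefixes of length $j-1$ that occur in $U\cup V$. A prefix that occurs only in $U$ gets $\mathsf L$, and one that occurs only in $V$ gets $\mathsf R$. If a prefix occurs in both, all words of $U\cup V$ that extend it have the same $j$-th digit, and the prefix gets that digit. Some $\chi\in\mathcal X_j$ agrees with this assignment. Its test is not hit, which is a contradiction.

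So for every $j\in J$, two words of $U\cup V$ first differ at position $j$. The number of distinct prefixes of length $j$ in $U\cup V$ never decreases with $j$, and it strictly increases at every $j\in J$. Hence $|U\cup V|\ge|J|$.
\end{proof}

\paragraph{The instance.}
Go through the steps $(i,j)$ in lexicographic order, and through the bundles of each step in lexicographic order of $(g,g')$. Each bundle receives $r$ consecutive \emph{rounds}. A round has $m$ new \emph{early} slots, on which we place an independent sample from $\mathcal D$. For every request $S$ of the sample and every test $E$ of the bundle, we create the request $S\cup E$. The late slots come after all the rounds.

The request $S\cup E$ is revealed exactly when $S$ would be. To hit all requests of a round, one must either hit its entire sample with its early slots, or hit every test of its bundle with late slots.

\begin{proof}[Proof of Lemma~\ref{lem:amp}]
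\emph{Size.} There are $L\ell q^2r$ rounds, each with at most $n\cdot(h/2)\cdot q^{O(\ell)}$ requests. There are at most $hq^{2L+\ell}$ late slots. This gives the bounds on $n'$ and $m'$.

\emph{The optimum.} Use Claim~\ref{cl:complete} for the true bundles. In each round of the other bundles, hit the sample with at most $B$ early slots. The total is at most $h+L\ell(2q-1)rB\le3h$. We set $B'=3h$.

\emph{The algorithm.} Fix a deterministic online algorithm. Call a round \emph{expensive} if the algorithm picks at least $Z$ of its early slots. Call it \emph{deferred} if the picked early slots miss some request of its sample. Condition on all hidden values and on the samples of all earlier rounds. On the slots of the current round, the algorithm then acts as a deterministic online algorithm for $\mathcal D$. So the round is expensive or deferred with conditional probability at least $1/2$.

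Let $X_i$ be the fraction of expensive rounds among all $\ell q^2r$ rounds of stage $i$. Let $Y_i$ be the fraction of deferred rounds among the $\ell r$ rounds of its critical bundles. Let $\mathcal F_i$ be generated by $\tau_1^*,\dots,\tau^*_i$, by $s_1,\dots,s_i$, and by the samples of the first $i$ stages. Both $X_i$ and $Y_i$ are $\mathcal F_i$-measurable.

Which rounds of step $(i,j)$ are deferred is determined by $\mathcal F_{i-1}$, by $(s_i)_{<j}$, and by the samples of stage $i$. The pair $(\tau_i^*,s_{i,j})$, which selects the critical bundle, is uniform and independent of all these. Hence, given $\mathcal F_{i-1}$, the expectation of $Y_i$ equals the expected fraction of deferred rounds in the whole stage. It follows that
\[
\E[X_i+Y_i\mid\mathcal F_{i-1}]\ge1/2 .
\]
Since $X_i+Y_i\in[0,2]$, the martingale differences $X_i+Y_i-\E[X_i+Y_i\mid\mathcal F_{i-1}]$ have variance at most $1$. Chebyshev's inequality gives
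\[
\Pr\Big[\sum_i(X_i+Y_i)<L/4\Big]\le\frac{L}{(L/4)^2}\le\frac12 .
\]

Suppose that $\sum_i(X_i+Y_i)\ge L/4$ and that the algorithm hits all requests. At least $Y_i\ell$ critical bundles of stage $i$ have a deferred round, so late slots hit all their tests. By Claim~\ref{cl:sound}, the algorithm picks at least $Y_i\ell h/2$ slots of type $i$. Slots of different types are distinct, so the number of picks is at least
\[
\sum_i\big(X_i\,\ell q^2rZ+Y_i\,\ell h/2\big)\ \ge\ \frac{L\ell}{4}\min\{q^2rZ,\ h/2\}=:Z'.
\]
Dividing by $B'=3h=3rqL\ell B$ gives the stated ratio.
\end{proof}

\subsection{The tight lower bound}

We now iterate the amplification. A large alphabet gains a large factor but lowers the cap. So we start with a large alphabet and shrink it quickly to constant size.

\begin{lemma}\label{lem:iterate}
There is a constant $C_0\ge1$ with the following property. If $M\ge\lambda\ge2$ and $\lambda\ge(\log^*M)^2\log M$, then there is a $(2^{C_0\lambda},2^{C_0M},B,Z)$-hard distribution with $Z/B\ge\lambda M/C_0$.
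\end{lemma}

\begin{proof}
Let $w_1=\max\{32,\lceil\log(\lambda M)\rceil\}$. While $w_i\ge32$, let $w_{i+1}=\lceil3\log w_i\rceil$. Let $t$ be the first index with $w_t<32$. Then $15\le w_t<32$, $w_{i+1}\le w_i/2$ for $i<t$, and $t=O(\log^*M)$.

Start from the $(1,1,1,1)$-hard instance. For $i=1,\dots,t$, apply Lemma~\ref{lem:amp} with
\[
q_i=2^{w_i},\qquad \ell_i=\lceil\lambda/w_i^2\rceil,\qquad L_i=32\lceil M/w_i\rceil .
\]
Let $(n_i,m_i,B_i,Z_i)$ be the parameters after the $i$-th application.

\emph{The ratio.} We show by induction that $Z_i/B_i\ge\lambda M/w_i^3$. The cap satisfies $L_i\ell_i/24\ge\lambda M/w_i^3$. For the other term it suffices to have $q_iZ_{i-1}/B_{i-1}\ge\lambda M$, because $w_i^3\ge12$. For $i=1$ this holds since $q_1\ge\lambda M$. For $i>1$ it follows from $q_i\ge w_{i-1}^3$ and the induction hypothesis. Thus $Z_t/B_t\ge\lambda M/32^3$.

\emph{The size.} Let $G_i$ be the factor $G$ in the $i$-th application. Since $w_i=O(\log M)$,
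\[
\log G_i=O(\ell_iw_i+\log L_i)=O(\lambda/w_i+\log M).
\]
We have $B_i\le G_iB_{i-1}$ and $n_i\le G_iB_{i-1}n_{i-1}$. Using $w_i\ge2^{t-i}$, we get
\[
\log n_t\le\sum_{i=1}^t(t-i+1)\log G_i=O(\lambda+t^2\log M)=O(\lambda).
\]
The same bound holds for $\sum_i\log G_i$, and so for every $\log B_i$. Finally, $q_i^{2L_i}=2^{O(M)}$, and the recurrence for $m_i$ gives $\log m_t=O(\lambda+M)=O(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $c=1/(8C_0)$, $\lambda=(\log n)/(4C_0)$ and $M=\log(nW)/(4C_0)$. For large $n$ we have $2\le\lambda\le M\le n$, and
\[
(\log^*M)^2\log M\le c\log n+O\big((\log^*n)^2\log\log n\big)\le\lambda .
\]
Lemma~\ref{lem:iterate} gives a hard distribution with at most $n^{1/4}$ requests and at most $(nW)^{1/4}$ slots. Apply Lemma~\ref{lem:embed} with $\mu=\lfloor\sqrt n\rfloor$. The resulting instances have at most $n$ requests. For large $n$, their window is at most $1+W/2\le W$.

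On this distribution the optimum is always at most $B$, and every deterministic algorithm pays at least $Z/2$ in expectation. By averaging, every randomized algorithm has ratio at least $Z/(2B)=\Omega(\log n\log(nW))$.
\end{proof}

\begin{corollary}\label{cor:sc}
Consider unweighted online set cover with $m$ sets and at most $n$ arriving elements, where each element reveals on arrival which sets contain it. For large $n$ and $n\le m\le2^{n^{c/(\log^*n)^2}}$, every randomized algorithm has competitive ratio $\Omega(\log n\log m)$, regardless of its running time.
\end{corollary}

\begin{proof}
View slots as sets and requests as elements. A set cover algorithm covers each request when it is revealed, by a slot that has not yet passed. Picking these slots when they are reached gives an SHP algorithm that costs no more. Apply Lemma~\ref{lem:iterate} with $\lambda=(\log n)/C_0$ and $M=(\log m)/C_0$.
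\end{proof}

In this range of $m$, the corollary removes the doubly logarithmic loss from the bound of Levin~\cite{Lev}, which covers a wider range.

\section{Conclusions and Open Problems}\label{sec:concl}

With arbitrary penalty functions, and windows measured against the cost of serving a request alone, the order of the competitive ratio does not depend on the tree in either regime that we resolve. It is $\Theta(\log n\log(nW))$ for windows up to $2^{n^{c/(\log^*n)^2}}$, and $\Theta(n^{1/3})$ for windows beyond $2^{n^{1/3}\log n}$. In both regimes, randomization gains at most a constant factor.

Between the two regimes our bounds differ by a factor of up to $O(\log^2n)$. In particular, we do not know whether Theorem~\ref{thm:lower} extends to all $W\le2^{n^{\epsilon}}$ for a fixed $\epsilon>0$. We also do not know whether the ratio $O(n^{1/3})$ can be achieved in polynomial time. Finally, two valleys already force a polynomial ratio on a single edge. It would be interesting to know whether penalties with one valley allow, on deep trees, the $O(D)$ ratio that is known for monotone delays.

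\begin{thebibliography}{99}
\small
\bibitem{ACKPZ} S.~Ahmadian, S.~Chawla, R.~Kumar, M.~Purohit, and S.~Zhang. Multi-level aggregation via dual fitting: An $O(D)$-competitive algorithm. arXiv:2608.04258, 2026.
\bibitem{AAABN06} N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder, and J.~Naor. A general approach to online network optimization problems. \emph{ACM Trans. Algorithms}, 2(4):640--660, 2006.
\bibitem{AAABN09} N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder, and J.~Naor. The online set cover problem. \emph{SIAM J. Comput.}, 39(2):361--370, 2009.
\bibitem{ACKT} Y.~Azar, A.~Chiplunkar, S.~Kutten, and N.~Touitou. Set cover with delay -- clairvoyance is not required. In \emph{ESA}, 2020. arXiv:1807.08543.
\bibitem{AI} Y.~Azar and L.~Iluz. Beyond monotone delays for multi-level aggregation. arXiv:2607.04317, 2026.
\bibitem{AL} Y.~Azar and S.~Lewkowicz. Online joint replenishment problem with arbitrary holding and backlog costs. arXiv:2507.16096, 2025.
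\bibitem{AT19} Y.~Azar and N.~Touitou. General framework for metric optimization problems with delay or with deadlines. In \emph{FOCS}, pages 60--71, 2019.
\bibitem{AT20} Y.~Azar and N.~Touitou. Beyond tree embeddings -- a deterministic framework for network design with deadlines or delay. In \emph{FOCS}, pages 1368--1379, 2020.
\bibitem{BBB} M.~Bienkowski, M.~B\"ohm, J.~Byrka, M.~Chrobak, C.~D\"urr, L.~Folwarczn\'y, {\L}.~Je\.z, J.~Sgall, K.~T.~Nguyen, and P.~Vesel\'y. Online algorithms for multilevel aggregation. \emph{Oper. Res.}, 68(1):214--232, 2020.
\bibitem{BFNT} N.~Buchbinder, M.~Feldman, J.~Naor, and O.~Talmon. $O(\mathrm{depth})$-competitive algorithm for online multi-level aggregation. In \emph{SODA}, pages 1235--1244, 2017.
\bibitem{BKLMS} N.~Buchbinder, T.~Kimbrel, R.~Levi, K.~Makarychev, and M.~Sviridenko. Online make-to-order joint replenishment model: Primal-dual competitive algorithms. \emph{Oper. Res.}, 61(4):1014--1029, 2013.
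\bibitem{BN} N.~Buchbinder and J.~Naor. The design of competitive online algorithms via a primal-dual approach. \emph{Found. Trends Theor. Comput. Sci.}, 3(2--3):93--263, 2009.
\bibitem{DGS} D.~R.~Dooly, S.~A.~Goldman, and S.~D.~Scott. On-line analysis of the TCP acknowledgment delay problem. \emph{J. ACM}, 48(2):243--273, 2001.
\bibitem{DN} I.~Doron-Arad and J.~Naor. A tight $\widetilde\Omega(\sqrt m)$ information-theoretic lower bound for randomized online set cover. arXiv:2609.12183, 2026.
\bibitem{Fei} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 45(4):634--652, 1998.
\bibitem{KKR} A.~R.~Karlin, C.~Kenyon, and D.~Randall. Dynamic TCP acknowledgement and other stories about $e/(e-1)$. In \emph{STOC}, pages 502--509, 2001.
\bibitem{Kor} S.~Korman. On the use of randomization in the online set cover problem. M.Sc. thesis (advised by U.~Feige), Weizmann Institute of Science, 2004.
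\bibitem{Lev} R.~Levin. An $\tilde\Omega(\log n\log m)$ information-theoretic lower bound for randomized online set cover. arXiv:2609.20610, 2026.
\bibitem{LY} C.~Lund and M.~Yannakakis. On the hardness of approximating minimization problems. \emph{J. ACM}, 41(5):960--981, 1994.
\bibitem{MNR} B.~Moseley, A.~Niaparast, and R.~Ravi. Putting off the catching up: Online joint replenishment problem with holding and backlog costs. In \emph{SODA}, pages 3865--3883, 2025.
\bibitem{SSU} D.~B.~Shmoys, V.~Suriyanarayana, and S.~W.~Umboh. Improved online algorithms for inventory management problems with holding and delay costs: Riding the wave makes things simpler, stronger, \& more general. Manuscript, 2025.
\bibitem{Tou} N.~Touitou. Nearly-tight lower bounds for set cover and network design with deadlines/delay. In \emph{ISAAC}, pages 53:1--53:16, 2021.
\end{thebibliography}

\end{document}
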